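\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}


\begin{document}

\title{Monotonicity of the Logan--Shepp constant for
random polynomials with stable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove that the Logan--Shepp constant is a strictly decreasing function
of the stability index. This constant is the number $c(\alpha)$ such that a
polynomial of degree $n$ with independent, identically distributed,
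symmetric $\alpha$-stable coefficients has $(c(\alpha)+o(1))\log n$ real
zeros on average. Logan and Shepp expressed it as a double integral in
1968 \cite{LS1,LS2}, and its monotonicity is recorded as an open problem
in \cite[Remark 3.14]{T}. We treat all strictly stable laws, symmetric or
not. The proof moves the integral from the real axis to a curve on which
the incomplete gamma function is real. There it becomes the expectation of
a function that can be shown to decrease with $\alpha$.

\section{Preliminaries}

\subsection{Stable laws}

Up to scaling, a nondegenerate strictly stable random variable $\xi$ has
characteristic function $e^{-\Psi(t)}$, where
$$
\Psi(t)=|t|^\alpha e^{-i\theta\sgn t},\qquad
\theta=\pi\alpha(\rho-\tfrac12),
$$
and $\rho=\PP(\xi>0)$ (see \cite{Z}). The possible pairs $(\alpha,\rho)$
will be called {\em admissible}. They are given by
$$
0<\alpha\le 2,\qquad 0\le\rho\le 1,\qquad \alpha\max(\rho,1-\rho)\le 1,
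$$
with $(1,0)$ and $(1,1)$ excluded. In particular, $|\theta|<\pi/2$. The
symmetric laws correspond to $\rho=1/2$. For $x\in\R$ put
$$
a(x)=\int_0^\infty (x-y)_+^\alpha e^{-y}dy,\qquad
b(x)=\int_0^\infty (y-x)_+^\alpha e^{-y}dy,
$$
and define
\begin{equation}\label{defc}
c(\alpha,\rho)=\frac{4}{\pi^2\alpha^2}\int_\R
\log\frac{|a(x)+e^{2i\theta}b(x)|}{|x-1|^\alpha}\,dx .
\end{equation}
The integral converges, since the integrand is $O(x^{-2})$ at infinity.
Set
$$
c(\alpha)=c(\alpha,\tfrac12),\qquad
B(\alpha,\rho)=\tfrac12\big(c(\alpha)+c(\alpha,\rho)\big).
$$

\subsection{The expected number of real zeros}

Let $f(t)=\sum_{j=0}^n\xi_jt^j$, where the $\xi_j$ are independent copies
of $\xi$, and let $N_n$ be the number of real zeros of $f$.

\begin{proposition}\label{kac}
One has $\lim_{n\to\infty}\E N_n/\log n=B(\alpha,\rho)$. The positive
zeros contribute $c(\alpha,\rho)/2$ to this limit, and the negative zeros
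contribute $c(\alpha)/2$.
\end{proposition}

For symmetric laws this is the theorem of Logan and Shepp \cite{LS2}.
Asymptotics of this kind for coefficients attracted to a stable law are
due to Ibragimov and Maslova \cite{IM}. We include a proof in order to
have the constant in the form (\ref{defc}).

\begin{proof}
Reversing the order of the coefficients shows that the zeros with $|t|>1$
and those with $0<|t|<1$ contribute equally. So let
$t=\varepsilon e^{-h/\alpha}$, where $\varepsilon=\pm1$ and $h>0$. All
constants in this proof depend only on $\alpha$ and $\rho$.

Let $\phi$ be the density of $\xi$, and let $g=f-\xi_0$. Integrating first
over $\xi_0$, we see from the change of variables formula that the mean
density of zeros at $t$ is $\E\big(|g'(t)|\phi(-g(t))\big)$. Use
$|y|=\frac2\pi\int_0^\infty(1-\cos ry)r^{-2}dr$ and Fourier inversion for
$\phi$. This gives
$$
\E\big(|tg'|\phi(-g)\big)=\frac1{\pi^2}\int_0^\infty\frac{dr}{r}\int_\R
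\re\Big(\E e^{irxf}-\E e^{ir(xf-tf')}\Big)dx .
$$
Choose a random index $j\in\{0,\dots,n\}$ with probabilities proportional
to $e^{-jh}$, and put
$$
Y=jh,\quad \sigma=\varepsilon^j,\quad
G(x)=\E\Psi(\sigma(x-Y)),\quad G_0(x)=\E\Psi(\sigma x).
$$
After rescaling $x$ and $r$, the double integral becomes
\begin{equation}\label{double}
\frac1{\pi^2\alpha h}\int_0^\infty\frac{d\tau}{\tau}\int_\R
\re\big(e^{-\tau G_0(x)}-e^{-\tau G(x)}\big)dx .
\end{equation}

The functions $G$ and $G_0$ take values in the sector
$|\arg w|\le|\theta|$, and $G$ does not vanish. Let $s=(\E Y^2)^{1/2}$.
Uniformly in $u\in\R$ we have
$\Psi(\sigma(1+u))=\Psi(\sigma)(1+\alpha u)+O(u^2)$. Hence for $x>0$
\begin{equation}\label{expand}
\frac{G(x)}{G_0(x)}=1-\frac mx+O\Big(\frac{s^2}{x^2}\Big),\qquad
\frac{\overline{G(-x)}}{G_0(x)}=1+\frac mx+O\Big(\frac{s^2}{x^2}\Big),
\end{equation}
with the same complex number $m=O(s)$ in both formulas.

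Combine $x$ with $-x$ in (\ref{double}). By (\ref{expand}), the integral
of the absolute value of the resulting integrand against $d\tau/\tau$ is
$O(s^2/x^2)$ for large $x$. For bounded $x$ it has at most a logarithmic
singularity, at $x=0$. So we may integrate over $\tau$ first, by
Frullani's formula. Since $|dt/t|=dh/\alpha$, the expected number of zeros
with $0<\varepsilon t<1$ equals
\begin{equation}\label{count}
\frac1{\pi^2\alpha^2}\int_0^\infty I_n(h)\frac{dh}h,\qquad
I_n(h)=\int_0^\infty\log\frac{|G(x)G(-x)|}{|G_0(x)|^2}\,dx\ \ge 0 .
\end{equation}

The last integrand is $O(s^2/x^2)$ when $x/s$ is large, and it is always
at most $C+2\alpha\log(1+s/x)$. Therefore
\begin{equation}\label{bound}
I_n(h)=O(s)=O\big(\min(nh,e^{-h/4})\big).
\end{equation}
Now let $h\to0$ and $nh\to\infty$. Then $Y$ converges, with its moments,
to a standard exponential variable. If $\varepsilon=-1$, then $\sigma$
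converges to a fair sign independent of it. Thus $|G(x)|$ converges
locally uniformly to $|a+e^{2i\theta}b|$ if $\varepsilon=1$, and to
$(a+b)\cos\theta$ if $\varepsilon=-1$. The corresponding limits of
$|G_0(x)|/|x|^\alpha$ are $1$ and $\cos\theta$. Also,
$\int_{-K}^K\log|1-1/x|\,dx\to0$ as $K\to\infty$. By dominated
convergence, $I_n(h)/(\pi^2\alpha^2)$ tends to $c(\alpha,\rho)/4$ or
$c(\alpha)/4$, respectively. Together with (\ref{count}) and
(\ref{bound}), this gives the result.
\end{proof}

\subsection{The Poisson kernel of a strip}

For $0<\lambda<1$ let $S_\lambda$ be a random variable with density
$$
g_\lambda(u)=\frac{\sin\pi\lambda}{2\pi\lambda(\cosh u+\cos\pi\lambda)} .
$$
Its characteristic function is
\begin{equation}\label{fourier}
\E e^{i\tau S_\lambda}=\frac{\sinh\pi\lambda\tau}{\lambda\sinh\pi\tau}.
\end{equation}
We define $S_0$ and $S_1$ by continuity, so that $S_0$ is logistic and
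$S_1=0$.

We will use Poisson's formula for a strip (see \cite{W}) in the following
form. Let $U$ be a bounded harmonic function on $0<\im w<\pi\kappa$.
Suppose that, apart from finitely many points, it extends continuously to
the boundary, with values $\eta$ on $\R$ and $0$ on $\R+i\pi\kappa$. Then
\begin{equation}\label{poisson}
U\big(u+i\pi\kappa(1-\lambda)\big)=\lambda\,\E\,\eta(u+\kappa S_\lambda),
\qquad u\in\R,\quad 0<\lambda<1 .
\end{equation}

\section{The main theorem}

\begin{theorem}\label{main}
Let $(\alpha,\rho)$ range over admissible pairs.

(i) For each fixed $\rho$, the constant
$B(\alpha,\rho)=\lim\E N_n/\log n$ is strictly decreasing in $\alpha$. In
particular, the Logan--Shepp constant
$$
c(\alpha)=\frac4{\pi^2\alpha^2}\int_\R\log\Big(\int_0^\infty
\frac{|x-y|^\alpha}{|x-1|^\alpha}e^{-y}dy\Big)dx
$$
is strictly decreasing on $(0,2]$.

(ii) For each fixed $\rho\in(0,1)$, the constant $c(\alpha,\rho)$ is
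strictly decreasing in $\alpha$, and
$$
\frac{4\rho(1-\rho)}{1+\alpha}<c(\alpha,\rho)<4\rho(1-\rho).
$$
\end{theorem}

The value $c(2)=2/\pi$ is due to Kac \cite{K}. The value
$c(1)\approx0.741$ and the limit $c(0+)=1$ are due to Logan and Shepp
\cite{LS1,LS2}. The analogous constant for random trigonometric
polynomials is studied in \cite{T}, where it is pointed out that the
argument used there does not apply in the present setting.

Two ingredients of the proof come from earlier work. In Proposition
\ref{formula} we replace a power of an absolute value by a holomorphic
branch, which introduces phases on the real axis, and then move the
contour. Etingof \cite[Section 4]{E} applies this device to the
Macdonald--Mehta integral, crediting explanations of Cherednik. The
argument of Lemma \ref{peak} is Birnbaum's \cite{B}.

\section{Proof of the main theorem}

Put $\kappa=1+\alpha\in(1,3]$. On the closed upper half-plane we take
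$0\le\arg z\le\pi$, and define
$$
p(z)=\frac{z^\alpha e^{-z}}{\Gamma(\kappa)},\qquad
P(z)=\int_0^zp(t)dt,
$$
$$
M(z)=\int_0^\infty(z+t)^\alpha e^{-t}dt,\qquad R(z)=z^{-\alpha}M(z).
$$
Thus $P$ is the normalized incomplete gamma function, and
\begin{equation}\label{PR}
1-P(z)=\int_z^{z+\infty}p(t)dt=\frac{e^{-z}M(z)}{\Gamma(\kappa)}=p(z)R(z).
\end{equation}
Since $\alpha\le2$, the estimate $(1+u)^\alpha=1+\alpha u+O(|u|^2)$ holds
uniformly on $\im u\le0$. So, uniformly in the closed upper half-plane,
\begin{equation}\label{asym}
R(z)=1+\alpha/z+O(|z|^{-2}),\qquad z\to\infty .
\end{equation}
For $x>0$ we have $a(x)=e^{-x}\int_0^xt^\alpha e^tdt$ and
$b(x)=\Gamma(\kappa)e^{-x}$. The boundary values of $M$ and $P$ are
therefore
\begin{equation}\label{phases}
M(-x)=b(x)+e^{i\pi\alpha}a(x)\quad(x\in\R),\qquad
P(-x)=e^{i\pi\kappa}\frac{a(x)}{b(x)}\quad(x>0).
\end{equation}

We begin by constructing the new contour.

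\begin{proposition}\label{curve}
For $\im z\ge\pi$ one has $|R(z)-1|<0.84$. On this half-plane put
$$
L(z)=z-\alpha\log z-\log R(z)+\log\Gamma(\kappa),
$$
with the principal value of $\log R$. For every $q>0$ the equation
\begin{equation}\label{Leq}
L(z)=i\pi-\log q
\end{equation}
has a unique solution $z(q)$ in the half-plane, and $P(z(q))=1+q$. These
solutions form the graph $\mathcal C$ of a real analytic function
$\im z=y(\re z)>\pi$ on $\R$, with
$$
y(+\infty)=\pi,\qquad y(-\infty)=\pi\kappa .
$$
As $q$ increases from $0$ to $\infty$, the point $z(q)$ traverses
$\mathcal C$ from right to left.
\end{proposition}

\begin{proof}
Integration by parts gives
$$
R(z)-1=\alpha z^{-\alpha}\int_0^\infty(z+t)^{\alpha-1}e^{-t}dt .
$$
If $\alpha\le1$, then $|z+t|^{\alpha-1}\le\pi^{\alpha-1}$, so
$|R-1|\le1/\pi$. If $\alpha>1$, then
$|z+t|^{\alpha-1}\le|z|^{\alpha-1}(1+t/\pi)$, so
$|R-1|\le\frac2\pi(1+\frac1\pi)<0.84$. In particular, $\log R$ is bounded
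and $|\arg R|<\pi/2$.

By (\ref{PR}) we have $e^{-L}=1-P$ and $L'=1/R$. Hence $\re L'>0$, and
$\im L$ increases strictly to $+\infty$ along each vertical half-line.

We claim that $\im L<\pi$ when $\im z=\pi$. This means that the number
$\alpha\arg z+\arg R$, which is an argument of $M(z)$, is positive. If
$\alpha\arg z>\pi$, this is clear. Otherwise the number lies in
$(-\pi/2,3\pi/2)$, and $\im M(z)>0$ by the definition of $M$, so it lies
in $(0,\pi)$.

Thus $\im L=\pi$ at exactly one point of each vertical half-line. These
points form a real analytic graph $\mathcal C$, on which
$$
\im z=\pi+\alpha\arg z+\arg R(z).
$$
So $y$ is bounded, and its limits follow from (\ref{asym}). Finally,
$\re L$ is strictly monotone along $\mathcal C$ because $L'\ne0$, and it
tends to $\pm\infty$ as $\re z\to\pm\infty$.
\end{proof}

Define a bounded function $\eta=\eta_\alpha$ on $\R$ by
$$
\eta(u)=\im z(e^u-1)\quad(u>0),\qquad \eta(u)=0\quad(u\le0).
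$$
Let $\Omega$ be the open region between $\R$ and $\mathcal C$.

\begin{proposition}\label{conf}
A branch of $\log P$ maps $\Omega$ conformally onto the strip
$0<\im w<\pi\kappa$. The inverse map $Z$ extends analytically across
$\R+i\pi\kappa$, and
\begin{equation}\label{imZ}
\im Z\big(u+i\pi\kappa(1-\lambda)\big)=\lambda\,\E\,\eta(u+\kappa S_\lambda),
\qquad 0<\lambda<1 .
\end{equation}
\end{proposition}

\begin{proof}
For large $K$, go counterclockwise around the boundary of the region
$\{z\in\Omega:\ |\re z|<K,\ |z|>1/K\}$, following a continuous value of
$\log P$ that is initially real.

On $[1/K,K]$ we have $0<P<1$. On the right side $P=1+o(1)$ by (\ref{PR}).
On $\mathcal C$ the function $P$ is real and increases from $1+o(1)$ to a
large value. On the left side, (\ref{PR}) and (\ref{asym}) give
$|P|\to\infty$ and $\arg P=\pi\kappa-\im z+o(1)$, so the argument goes
from $0$ to $\pi\kappa$. On $[-K,-1/K]$ it stays equal to $\pi\kappa$, by
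(\ref{phases}). On the small semicircle
$P\sim z^\kappa/\Gamma(\kappa+1)$, so $|P|\to0$ and the argument returns
to $0$.

By the argument principle, $P$ has no zeros in $\Omega$, and $\log P$ is
holomorphic there. For $K$ large, the closed curve just traced by $\log P$
winds once around any given point of the open strip. It does not wind
around any given point outside the closed strip. Since $\log P$ is an open
map, it is a bijection of $\Omega$ onto the open strip.

The function $\log P$ extends analytically, with nonzero derivative,
across the positive axis, the curve $\mathcal C$, and the negative axis.
It maps them onto $(-\infty,0)$, $(0,\infty)$ and $\R+i\pi\kappa$,
respectively. So $Z$ extends across these three sets. The bounded harmonic
function $\im Z$ has boundary values $\eta$ on $\R\setminus\{0\}$ and $0$
on $\R+i\pi\kappa$, and (\ref{poisson}) gives (\ref{imZ}).
\end{proof}

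Now put
$$
H_\alpha(v)=\frac{\eta_\alpha(\kappa v)}{\pi\kappa}\quad(v>0),\qquad
T_{\alpha,\rho}=\frac1\kappa S_{\alpha\rho}+S'_{\alpha(1-\rho)/\kappa},
$$
where $S'_\lambda$ has the same law as $S_\lambda$ and the two summands
are independent. The variable $T_{\alpha,\rho}$ is symmetric and has a
density.

\begin{proposition}\label{formula}
For every admissible pair,
$$
c(\alpha,\rho)=4\rho(1-\rho)\,\E H_\alpha\big(|T_{\alpha,\rho}|\big).
$$
\end{proposition}

\begin{proof}
By (\ref{phases}), and since $a(x)=0$ for $x\le0$, the integral in
(\ref{defc}) equals $J_1+J_2$, where
$$
J_1=\int_\R\log\frac{|M(z)|}{|z+1|^\alpha}dz,\qquad
J_2=\int_0^\infty\log\frac{|a+e^{2i\theta}b|}{|b+e^{i\pi\alpha}a|}\,dx .
$$
We will write each $J_l$ as $\int\eta\,d\nu_l$ for a finite measure
$\nu_l$ on $\R$, and compute the Fourier transform of $\nu_l$.

By Proposition \ref{curve}, all zeros of $M$ in the open upper half-plane
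lie in $\Omega$. By (\ref{PR}), they are the points where $P=1$.
Proposition \ref{conf} shows that there are none if $\alpha\le1$. If
$\alpha>1$, there is exactly one, the simple zero $z_0=Z(2\pi i)$. By
(\ref{phases}), $M$ has no real zeros unless $\alpha=1$, in which case
$M(z)=z+1$.

Let $F(z)=M(z)(z+1)^{-\alpha}$. By (\ref{asym}), $F=1+O(|z|^{-2})$ at
infinity. If $\alpha\le1$, we move the contour in $\int\log F\,dz$ to a
large upper semicircle and obtain $J_1=0$, so we take $\nu_1=0$. (The
logarithmic singularity at $-1$ contributes nothing.) If $\alpha>1$, we do
the same with the function
$$
F(z)\frac{z-\bar z_0}{z-z_0}=1+\frac{2i\im z_0}{z}+O(|z|^{-2}),
$$
which has no zeros and has the same modulus as $F$ on $\R$. We obtain
$J_1=2\pi\im z_0$. Now apply (\ref{imZ}) with $u=0$ and
$\lambda=(\alpha-1)/\kappa$. By (\ref{fourier}), for $\alpha>1$ we get
\begin{equation}\label{nu1}
\widehat\nu_1(\tau)=2\pi\frac{\sinh\pi(\alpha-1)\tau}{\sinh\pi\kappa\tau}
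=\pi\,\frac{\cosh\pi\alpha\tau-\cosh\pi(2-\alpha)\tau}
{\sinh\pi\tau\,\sinh\pi\kappa\tau}.
\end{equation}

In $J_2$ make the substitution $u=\log(a/b)$. By (\ref{phases}), its
inverse is $x=-Z(u+i\pi\kappa)$. Dividing (\ref{imZ}) by
$\pi\kappa\lambda$ and letting $\lambda\to0$, we find
$$
\frac{dx}{du}=\frac1{\pi\kappa}\E\,\eta(u+\kappa S_0).
$$
Put $\lambda_0=\alpha|2\rho-1|$ and $\lambda_1=\min(\alpha,2-\alpha)$.
Admissibility gives $\lambda_0\le\lambda_1\le1$. For $u\ne0$, the
integrand of $J_2$ is
$$
\frac12\log\frac{\cosh u+\cos\pi\lambda_0}{\cosh u+\cos\pi\lambda_1}
=\pi^2\int_{\lambda_0}^{\lambda_1}\lambda g_\lambda(u)\,d\lambda .
$$
So $\nu_2$ is $1/(\pi\kappa)$ times the convolution of this function with
the law of $\kappa S_0$. By (\ref{fourier}),
\begin{equation}\label{nu2}
\widehat\nu_2(\tau)=\pi\,\frac{\cosh\pi\lambda_1\tau-\cosh\pi\lambda_0\tau}
{\sinh\pi\tau\,\sinh\pi\kappa\tau}.
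\end{equation}

From (\ref{nu1}) and (\ref{nu2}) we see that for all $\alpha\in(0,2]$
$$
\widehat\nu_1+\widehat\nu_2
=\pi\,\frac{\cosh\pi\alpha\tau-\cosh\pi\lambda_0\tau}
{\sinh\pi\tau\,\sinh\pi\kappa\tau}
=2\pi\,\frac{\sinh\pi\alpha\rho\tau}{\sinh\pi\tau}\cdot
\frac{\sinh\pi\alpha(1-\rho)\tau}{\sinh\pi\kappa\tau}.
$$
Thus $\nu_1+\nu_2$ is $2\pi\alpha^2\rho(1-\rho)/\kappa$ times the law of
$\kappa T_{\alpha,\rho}$. This law is symmetric, and $\eta$ vanishes on
the negative axis. Hence
$$
J_1+J_2=\pi^2\alpha^2\rho(1-\rho)\,\E H_\alpha\big(|T_{\alpha,\rho}|\big),
$$
which is the required formula.
\end{proof}

We now have to find how $T_{\alpha,\rho}$ and $H_\alpha$ depend on
$\alpha$.

\begin{lemma}\label{peak}
For fixed $\rho$ and $v>0$, the probability $\PP(|T_{\alpha,\rho}|\le v)$
is nondecreasing in $\alpha$.
\end{lemma}

\begin{proof}
For $\lambda<\lambda'<1$ the ratio $g_{\lambda'}(u)/g_\lambda(u)$
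decreases in $|u|$. Hence $|S_\lambda|$ is stochastically decreasing in
$\lambda\in[0,1]$. The numbers $\alpha\rho$, $\alpha(1-\rho)/\kappa$ and
$\kappa$ are nondecreasing in $\alpha$. So the absolute value of each
summand of $T_{\alpha,\rho}$ is stochastically nonincreasing in $\alpha$.

Suppose that $V$ has an even density that decreases on $[0,\infty)$, or
that $V=0$. Then $\PP(|V+s|\le v)$ is a nonincreasing function of $|s|$.
Both summands are of this type, so the lemma follows by changing one of
them at a time.
\end{proof}

To study $H_\alpha$, we regard $z=z(q)$ and $R=R(z(q))$ as functions of
$q$. For a function $A$ of $q$, write
$$
\langle A\rangle=\frac1q\int_0^qA(s)\,ds .
$$
By (\ref{Leq}), $z(q)=O(\log(1/q))$ as $q\to0$, so all the averages below
exist.

\begin{lemma}\label{aver}
Along $\mathcal C$ one has
\begin{equation}\label{avid}
\frac1R=1-\alpha\Big\langle\frac1z\Big\rangle,\qquad
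\frac zR=\langle z\rangle-\kappa .
\end{equation}
Consequently,
\begin{equation}\label{est}
\re\frac1R\ge1-\frac1\pi,\qquad 0<\arg\frac1R<\frac2\pi,\qquad
\frac1{|R|}\le1+\frac\alpha\pi,\qquad \im\frac zR>\pi .
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal C$ we have $p\,dz=dq$, and $p=-q/R$ by (\ref{PR}). Integrate
the identities
$$
p'=(\alpha/z-1)p,\qquad (zp)'=(\kappa-z)p
$$
along $\mathcal C$ from its right end, where $p$ and $zp$ tend to zero.
This gives (\ref{avid}).

Since $\im z>\pi$, the number $-\alpha/z$ lies in the open disc with
diameter $[0,i\alpha/\pi]$, and so does its average. This gives the bound
on $1/|R|$. It also shows that $1/R$ lies in the open disc with center
$1+i/\pi$ and radius $1/\pi$. On that disc the real part exceeds
$1-1/\pi$, and the argument lies between $0$ and $2\arctan(1/\pi)<2/\pi$.
Finally, $\im(z/R)=\langle\im z\rangle>\pi$.
\end{proof}

\begin{corollary}\label{incr}
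The function $H_\alpha(v)$ is strictly increasing in $v$, and
$1/\kappa<H_\alpha(v)<1$.
\end{corollary}

\begin{proof}
We have $dz/dq=-R/q$, and $\im R<0$ by (\ref{est}). So $\im z(q)$ is
strictly increasing. By Proposition \ref{curve}, its limits are $\pi$ and
$\pi\kappa$.
\end{proof}

\begin{proposition}\label{decr}
For each $v>0$, the number $H_\alpha(v)$ is strictly decreasing in
$\alpha\in(0,2]$.
\end{proposition}

Let us first deduce the theorem from this proposition. Let $(\alpha,\rho)$
and $(\alpha',\rho)$ be admissible, with $\alpha<\alpha'$. Then
$$
\E H_{\alpha'}\big(|T_{\alpha',\rho}|\big)
<\E H_{\alpha}\big(|T_{\alpha',\rho}|\big)
\le\E H_{\alpha}\big(|T_{\alpha,\rho}|\big).
$$
The first inequality holds by Proposition \ref{decr}, and the second by
Lemma \ref{peak} and Corollary \ref{incr}. Part (ii) now follows from
Proposition \ref{formula} and the bounds in Corollary \ref{incr}. For
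$\rho\in\{0,1\}$, Proposition \ref{formula} gives $c(\alpha,\rho)=0$. So
part (i) follows from part (ii) and the definition of $B$.

\begin{proof}[Proof of Proposition \ref{decr}]
Along $\mathcal C$ write $z=x+iy$, and put
$$
\chi=\pi-\arg z-\arg\frac1R,\qquad \omega=\frac y{|z|^2},\qquad
\ell=\log\Big(1+\frac1q\Big).
$$
We need the following pointwise inequality.

\begin{lemma}\label{point}
At every point of $\mathcal C$ one has $(1-1/\pi)\chi>\alpha\omega\ell$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{ell}
\alpha\ell\le\max(2x,\,5/4).
\end{equation}
Since $\log\Gamma$ is convex on $[1,3]$, we have
$\Gamma(\kappa)\le2^{\alpha/2}$. Also,
$\log\pi-\frac12\log2-\frac1\pi>0.47>\frac25$. So by (\ref{Leq}) and
(\ref{est}),
$$
\frac1q=\frac{\Gamma(\kappa)e^x}{|z|^\alpha|R|}
\le e^x\,2^{\alpha/2}\pi^{-\alpha}e^{\alpha/\pi}\le se^x,\qquad
s:=e^{-2\alpha/5}.
$$
Put $x_0=-\log(1-s)>0$. Then $1+se^x\le e^x$ for $x\ge x_0$, and hence
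$\ell\le\max(x,x_0)$ for all $x$. Applying the inequality
$-\log t\le(1-t)/\sqrt t$ at $t=s$ and at $t=1-s$, we get
$$
\alpha x_0=\tfrac52\log s\,\log(1-s)\le\tfrac52\sqrt{s(1-s)}\le\tfrac54 .
$$
This proves (\ref{ell}).

The number $\pi-\chi$ is an argument of $z/R$, and it lies in
$(0,\pi+2/\pi)$. As $\im(z/R)>\pi$, it follows that $0<\chi<\pi$ and
$$
\chi\ge\sin\chi>\frac{\pi|R|}{|z|}\ge\frac{\pi\omega}{1+2/\pi}.
$$
Therefore
$$
\Big(1-\frac1\pi\Big)\chi>\frac{\pi(\pi-1)}{\pi+2}\,\omega
>1.3\,\omega>\frac54\,\omega .
$$

By (\ref{ell}), it remains to show that $(1-1/\pi)\chi>2x\omega$ when
$x>0$. In this case $\varphi=\arg z$ lies in $(0,\pi/2)$, and
$2x\omega=\sin2\varphi$. On this interval, $\varphi+\frac32\sin2\varphi$
is largest where $\cos2\varphi=-1/3$. At that point $\varphi<1$ and
$\frac32\sin2\varphi=\sqrt2$. So on the whole interval
$$
\varphi+\tfrac32\sin2\varphi<1+\sqrt2<2.5<\pi-\tfrac2\pi .
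$$
By (\ref{est}), $\chi>\pi-\frac2\pi-\varphi>\frac32\sin2\varphi$. Since
$1-1/\pi>2/3$, the lemma follows.
\end{proof}

Now fix $v$, let $\kappa$ vary, and put $q=e^{\kappa v}-1$. By (\ref{Leq})
and the implicit function theorem, the corresponding point $z$ depends
smoothly on $\kappa$. Denote its derivative by $\dot z$, and set
$D=z-\kappa\dot z$. Since $H_\alpha(v)=\im z/(\pi\kappa)$, we have
$$
\frac{\partial H_\alpha(v)}{\partial\alpha}=-\frac{\im D}{\pi\kappa^2}.
$$
So we must prove that $\im D>0$.

Differentiating the equation $P(z)=e^{\kappa v}$ gives
\begin{equation}\label{diff}
p(z)\dot z+(\partial_\kappa P)(z)=\frac{(1+q)\log(1+q)}\kappa
=\frac q\kappa\big\langle1+\log(1+q)\big\rangle .
\end{equation}
Let $\psi=\Gamma'/\Gamma$. Then
$\partial_\kappa p(t)=(\log t-\psi(\kappa))p(t)$. Differentiate the
integral in (\ref{PR}) with respect to $\kappa$, and then deform its path
to $\mathcal C$, where $p\,dz=dq$. We obtain
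$$
(\partial_\kappa P)(z)=q\,\langle\log z-\psi(\kappa)\rangle .
$$
Substitute this and $p=-q/R$ into (\ref{diff}), and use the second
identity in (\ref{avid}). The result is
$$
\frac DR=\langle A\rangle,\qquad
A=z-\kappa\log z+\log(1+q)+\kappa\psi(\kappa)-\alpha .
$$
By (\ref{Leq}),
$$
\im A=\chi,\qquad \re A=\ell-\log|z/R|+C(\kappa),
$$
where $C(\kappa)=\kappa\psi(\kappa)-\log\Gamma(\kappa)-\kappa+1$.

We have $C'(\kappa)=\kappa\psi'(\kappa)-1>0$. So, with $\gamma$ denoting
Euler's constant,
$$
C(\kappa)\le C(3)=\tfrac52-3\gamma-\log2<0.08 .
$$
On the other hand, $\log|z/R|>\log\pi>1.14$ by (\ref{est}). Hence
$\re A<\ell-1$, and
$$
\langle\re A\rangle<\langle\ell\rangle-1
=\ell+\frac{\log(1+q)}q-1<\ell .
$$

By (\ref{avid}), $\im(1/R)=\alpha\langle\omega\rangle>0$. Since $\ell$ is
a decreasing function of $q$, we have
$\ell\langle\omega\rangle\le\langle\ell\omega\rangle$. Using (\ref{est})
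and the positivity of $\chi$, we conclude that
$$
\frac{\im D}{|R|^2}
=\langle\chi\rangle\re\frac1R-\langle\re A\rangle\im\frac1R
\ \ge\ \Big\langle\Big(1-\frac1\pi\Big)\chi-\alpha\omega\ell\Big\rangle .
$$
The right hand side is positive by Lemma \ref{point}. This completes the
proof of Proposition \ref{decr}, and with it the proof of Theorem
\ref{main}.
\end{proof}

\begin{remark}
It matters that the parameter held fixed in Theorem \ref{main} is $\rho$.
Suppose that we fix instead the usual skewness parameter $\beta\ne0$,
defined for $\alpha\ne1$ by $\tan\theta=\beta\tan(\pi\alpha/2)$. Then
$\rho(1-\rho)\to0$ as $\alpha\to1$, so part (ii) gives
$\limsup_{\alpha\to1}B\le1/2$. At $\alpha=2$, however, $B=2/\pi>1/2$. Thus
$B$ is not decreasing in $\alpha$ for fixed $\beta\ne0$.
\end{remark}

\begin{thebibliography}{LS2}

\bibitem[B]{B} Z. W. Birnbaum, On random variables with comparable
peakedness, Ann. Math. Statist. 19 (1948), 76--81.

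\bibitem[E]{E} P. Etingof, A uniform proof of the Macdonald-Mehta-Opdam
identity for finite Coxeter groups, Math. Res. Lett. 17 (2010).

\bibitem[IM]{IM} I. A. Ibragimov and N. B. Maslova, The average number of
real roots of random polynomials, Soviet Math. Dokl. 12 (1971),
1004--1008.

\bibitem[K]{K} M. Kac, On the average number of real roots of a random
algebraic equation, Bull. Amer. Math. Soc. 49 (1943), 314--320.

\bibitem[LS1]{LS1} B. F. Logan and L. A. Shepp, Real zeros of random
polynomials, Proc. London Math. Soc. (3) 18 (1968), 29--35.

\bibitem[LS2]{LS2} B. F. Logan and L. A. Shepp, Real zeros of random
polynomials. II, Proc. London Math. Soc. (3) 18 (1968), 308--314.

\bibitem[T]{T} Roots of random trigonometric polynomials with heavy-tailed
coefficients, preprint, arXiv:2612.30202 (2026).

\bibitem[W]{W} D. V. Widder, Functions harmonic in a strip, Proc. Amer.
Math. Soc. 12 (1961), 67--72.

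\bibitem[Z]{Z} V. M. Zolotarev, One-dimensional stable distributions,
Transl. Math. Monographs 65, Amer. Math. Soc., Providence, 1986.

\end{thebibliography}

\end{document}
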